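# Short proofs of the flat model structure and the objectwise Gorenstein criterion in functor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di, Li, Liang and Ma constructed a flat model structure for the $Q$-shaped derived category, using the Šaroch–Šťovíček theory of projectively coresolved Gorenstein flat (PGF) modules. We give a short proof that uses Baer's criterion in place of that theory. For the general version of the theorem, whose statement involves PGF modules, we prove the required results of Šaroch and Šťovíček directly, by an argument with pro-zero towers. We also obtain a self-contained proof of the second main theorem of Di, Li, Liang and Ma, that Gorenstein properties are detected objectwise.

## 1. Statements and background

Let $k$ be a commutative ring, $A$ a $k$-algebra and $\mathcal C$ a small $k$-linear category. A *$\mathcal C$-module* is a $k$-linear functor $\mathcal C\to k\text{-Mod}$; right modules are contravariant functors. The $k$-linear functors $\mathcal C\to A\text{-Mod}$ are the modules over $\mathcal C_A=A\otimes_k\mathcal C$. We write $X^\natural$ for the $\mathcal C$-module underlying a $\mathcal C_A$-module $X$.

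A module is *free* if it is a direct sum of representable functors, each contributing one basis element. It is *flat* if tensoring with it is exact, or equivalently if it is a filtered colimit of finitely generated free modules. The symbol $\perp$ refers to $\operatorname{Ext}^1$, and $\mathsf{Cot}=\mathsf{Flat}^\perp$. For a complex $P$, put $\operatorname{Cok}_iP=\operatorname{coker}(P_{i+1}\to P_i)$.

Call a complex *I-acyclic* if its tensor product with every injective right module is acyclic. For an acyclic complex $P$, the module $\operatorname{Cok}_0P$ is called:

- *Gorenstein flat* if $P$ is I-acyclic with flat terms;
- *PGF* if $P$ is I-acyclic with projective terms;
- *Gorenstein projective* if $P$ has projective terms and $\operatorname{Hom}(P,J)$ is acyclic for all projective $J$.

Gorenstein injective modules are defined dually to Gorenstein projective ones.

We use the following conditions on a small $k$-linear category $Q$.

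- **(Q1)** Each $Q(p,q)$ is a finitely generated projective $k$-module.
- **(Q2)** For each $q$, only finitely many $p$ have $Q(p,q)\ne0$ or $Q(q,p)\ne0$.
- **(Q3)** There are a $k$-linear autoequivalence $\sigma$ and natural isomorphisms $Q(p,q)\cong\operatorname{Hom}_k(Q(q,\sigma p),k)$.

**Theorem 1.** *Assume $\operatorname{pd}_kA<\infty$, and consider either of the following cases.*

*(a) The ring $k$ is noetherian of finite self-injective dimension, $\mathcal C=Q$ satisfies (Q1)–(Q3), and $\mathcal E=\{X\mid \operatorname{pd}_QX^\natural<\infty\}$.*

*(b) Each $\mathcal C(p,q)$ is $k$-projective, and $\mathcal E=\{X\mid X^\natural\in\mathsf{PGF}(\mathcal C)^\perp\}$.*

*Then the category of $\mathcal C_A$-modules has a hereditary abelian model structure whose cofibrant, trivial and fibrant objects are*
$$\bigl({}^\perp(\mathsf{Cot}\cap\mathcal E),\ \mathcal E,\ \mathsf{Cot}\bigr).$$
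*Its trivially cofibrant objects are the flat modules.*

Case (a) with $k=\mathbb Z$, where $A$ is any ring, gives Theorem A of [DLLM1]. In general, case (a) gives their Corollary 2.8, without the retraction hypothesis imposed there. Case (b) is their Theorem 2.5.

The weak equivalences of an abelian model structure depend only on its trivial objects [Ho, §5]. So in case (a) the homotopy category is the $Q$-shaped derived category of [HJ].

**Theorem 2.** *Let $k$ and $A$ be arbitrary, and let $Q$ satisfy (Q1)–(Q3). A $Q_A$-module $X$ is Gorenstein projective, Gorenstein injective, Gorenstein flat or PGF if and only if every $A$-module $X(q)$ has the same property.*

This is Theorem B of [DLLM1], in the generality of their Section 3.

### Previous proofs

Gillespie [G1] constructed the flat model structure on chain complexes. Holm and Jørgensen [HJ] constructed projective and injective model structures in case (a).

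The proof of Theorem 1 in [DLLM1] rests on theorems of Šaroch and Šťovíček [SS, §4], which are obtained there using definable classes and set-theoretic homological algebra. It also uses Gillespie's construction of Hovey triples [G2] and, in case (a), the theory of Gorenstein categories from [DSS]. The proof of Theorem 2 uses the theorem of Chen and Ren on Frobenius functors [CR], and the closure of Gorenstein flat modules under extensions [SS, Cor. 4.12].

The recent paper [DLLM2] reconstructs the model structure under additional hypotheses: the strong retraction property and a nilpotent pseudo-radical. It again goes through PGF objects, reproving the PGF part of Theorem 2 by means of left Frobenius pairs. Ma and Yang [MY] lift cotorsion pairs from $A$-modules to $Q_A$-modules, but do not prove that the lifted pairs are compatible for general $Q$.

### What is new

The contribution is the proofs, which assume none of the results just listed.

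1. Theorem 1(a) is proved in §§2–3 without PGF or Gorenstein projective modules. One vanishing condition, formula (4), shows both that $\mathcal E$ is the orthogonal of a set and that it contains the flat modules.
2. For Theorem 1(b), the required results of [SS] are proved in §4 using only duals of finitely generated free modules, the Milnor sequence and Zorn's lemma.
3. Theorem 2 is proved in §5 by one argument for all four classes. It does not use their closure under extensions or direct summands.

Borrowed ideas are credited where they occur.

## 2. A criterion

A class is *thick* if it is closed under summands and has the two-out-of-three property for short exact sequences. A cotorsion pair $(\mathcal X,\mathcal Y)$ is *complete* if every module $M$ has exact sequences $0\to Y\to X\to M\to0$ and $0\to M\to Y'\to X'\to0$ with $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$. It is *hereditary* if $\mathcal Y$ is closed under cokernels of monomorphisms.

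Besides textbook homological algebra, we use three classical results for modules over a small preadditive category. All three are also used in [DLLM1].

- **Hovey's correspondence** [Ho, Thm. 2.2]. Suppose that $\mathcal W$ is thick and that $(\mathcal D,\mathcal F\cap\mathcal W)$ and $(\mathcal D\cap\mathcal W,\mathcal F)$ are complete cotorsion pairs. Then $\mathcal D,\mathcal W,\mathcal F$ are the cofibrant, trivial and fibrant objects of an abelian model structure. It is called hereditary if both pairs are.
- **The Eklof–Trlifaj theorem** ([ET]; see also [Ho, §6]). For a set $S$ of modules, $({}^\perp(S^\perp),S^\perp)$ is a complete cotorsion pair.
- **The flat cotorsion pair** ([BEE]; see also [HJ, App. A]). The pair $(\mathsf{Flat},\mathsf{Cot})$ is a complete hereditary cotorsion pair, and $\mathsf{Cot}=S_0^\perp$ for a set $S_0$.

**Lemma 3.** *The conclusion of Theorem 1 holds for any thick class $\mathcal E$ that contains $\mathsf{Flat}$ and equals $S^\perp$ for a set $S$.*

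*Proof.* Put $\mathcal D={}^\perp(\mathsf{Cot}\cap\mathcal E)$. Since $\mathsf{Cot}\cap\mathcal E=(S_0\cup S)^\perp$, the pair $(\mathcal D,\mathsf{Cot}\cap\mathcal E)$ is a complete cotorsion pair. It is hereditary because $\mathsf{Cot}$ and $\mathcal E$ are closed under cokernels of monomorphisms.

Clearly $\mathsf{Flat}\subseteq\mathcal D\cap\mathcal E$. Conversely, given $X\in\mathcal D\cap\mathcal E$, choose $0\to Y\to F\to X\to0$ with $F$ flat and $Y\in\mathsf{Cot}$. Thickness gives $Y\in\mathcal E$, so the sequence splits and $X$ is flat. Hovey's correspondence now applies. ∎

This is the splitting argument of [DLLM1, Lemma 2.4]. It already produces the Hovey triple, so [G2] is unnecessary.

Two elementary formulas will supply the set $S$. If $P$ is a complex of projectives that is exact in degrees greater than $i$, then
$$\operatorname{Ext}^1(\operatorname{Cok}_iP,X)=H^{i+1}\operatorname{Hom}(P,X).\tag{1}$$
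Also, $A\otimes_k-$ takes free $\mathcal C$-modules to free $\mathcal C_A$-modules, and
$$\operatorname{Hom}_{\mathcal C_A}(A\otimes_kP,X)=\operatorname{Hom}_{\mathcal C}(P,X^\natural).\tag{2}$$

## 3. Proof of Theorem 1(a)

Let $Q$ satisfy (Q1)–(Q3). Passing to a skeleton, we may assume that $\sigma$ permutes the objects. The functor $UX=(X(q))_q$, from $Q_A$-modules to families of $A$-modules, has left and right adjoints
$$LM=\bigoplus_qQ(q,-)\otimes_kM_q,\qquad RM=\prod_q\operatorname{Hom}_k(Q(-,q),M_q).$$
Properties of families are understood componentwise. The next observation and its consequence (3) go back to [DSS].

**Lemma 4.** *For any $k$ and $A$, the functors $L$ and $R$ agree up to reindexing of families. The functors $U,L,R$ are exact and preserve projective, injective and flat objects. Every projective $Q_A$-module is a summand of $LM$ with $M$ projective, and every injective one is a summand of $RM$ with $M$ injective.*

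*Proof.* By (Q1) and (Q3),
$$Q(q,-)\otimes_kM_q\cong\operatorname{Hom}_k(Q(-,\sigma q),M_q).$$
By (Q2), the sum and product defining $L$ and $R$ are finite at each object. This proves the first claim. Exactness follows from (Q1).

The functors $L$ and $U$ have exact right adjoints, so they preserve projectives and colimits, hence flats. The functors $U$ and $R$ have exact left adjoints, so they preserve injectives. Reindexing gives the remaining cases.

Finally, an epimorphism $M\to UX$ induces an epimorphism $LM\to X$, which splits if $X$ is projective. The injective case is dual. ∎

*Proof of Theorem 1(a).* Let $n$ be the self-injective dimension of $k$. Projective $k$-modules have injective dimension at most $n$, and injective $k$-modules have projective dimension at most $n$ [EJ, §9.1]. For $k=\mathbb Z$ this is immediate.

Apply $L$ and $R$, with coefficient ring $k$, to the corresponding resolutions. By Lemma 4, the same two bounds hold for $Q$-modules. Hence every $Q$-module $Y$ satisfies
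$$\operatorname{pd}Y<\infty\iff\operatorname{id}Y\le n\iff\operatorname{id}Y<\infty.\tag{3}$$

Fix $m\ge\max(n,\operatorname{pd}_kA)$, and let $N$ range over the set of quotients of representable $Q$-modules. Representable modules are noetherian, because $\bigoplus_pQ(q,p)$ is a finitely generated $k$-module. So each $N$ has a resolution $P^N$ by finitely generated free modules.

By Baer's criterion, $\operatorname{id}Y\le m$ if and only if $\operatorname{Ext}^{m+1}(N,Y)=0$ for all $N$. With (3), this gives
$$X\in\mathcal E\iff H^{m+1}\operatorname{Hom}_Q(P^N,X^\natural)=0\ \text{ for all }N.\tag{4}$$

We check the three hypotheses of Lemma 3.

*Thickness.* The modules of finite projective dimension form a thick class, and $X\mapsto X^\natural$ is exact.

*The set $S$.* The homology of $A\otimes_kP^N$ at $q$ is $\operatorname{Tor}^k_i(A,N(q))$, which vanishes for $i>m$. By (1), (2) and (4), we have $\mathcal E=S^\perp$ for $S=\{\operatorname{Cok}_m(A\otimes_kP^N)\}_N$.

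*Flat modules.* Tensoring a finite $k$-projective resolution of $A$ with $Q(q,-)$ shows that $A\otimes_kQ(q,-)\in\mathcal E$. So $\mathcal E$ contains the finitely generated free $Q_A$-modules. Condition (4) is preserved by filtered colimits, since the terms of $P^N$ are finitely generated free. Hence $\mathsf{Flat}\subseteq\mathcal E$. ∎

This completes the proof of Theorem A of [DLLM1].

## 4. Proof of Theorem 1(b)

A *free complex* is a complex of free $\mathcal C$-modules with chosen bases. Its *rank* is the total number of basis elements. A *test complex* is a free complex that is both acyclic and I-acyclic.

By the Eilenberg swindle, any complex of projectives becomes free after adding a contractible complex. So (1) gives
$$Y\in\mathsf{PGF}(\mathcal C)^\perp\iff\operatorname{Hom}(P,Y)\text{ is acyclic for every test complex }P.\tag{5}$$
Since $\operatorname{Hom}(P,-)$ is exact, $\mathsf{PGF}(\mathcal C)^\perp$ is thick.

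The next proposition contains what we need from [SS, Thms. 4.4 and 4.9]. Let $\kappa$ be an infinite cardinal at least as large as the number of morphisms of $\mathcal C$.

**Proposition 5.** *Over any small preadditive category $\mathcal C$, the following hold.*

*(i) If $P$ is an I-acyclic free complex and $F$ is flat, then $\operatorname{Hom}(P,F)$ is acyclic. In particular, $\mathsf{Flat}\subseteq\mathsf{PGF}^\perp$.*

*(ii) In (5), it suffices to use test complexes of rank at most $\kappa$.*

Step 1 below adapts Grothendieck's argument for Koszul complexes [SGA2, Exp. II, Lemme 9]. Steps 3 and 4 are a reduction in the style of Kaplansky and Eklof. Related countable reductions occur in [N], [BGH, App. A] and [SS].

*Proof.* A *piece* of a free complex $P$ is a subcomplex spanned by basis elements. Call a piece *finite* if it is the smallest piece containing some finite set of basis elements. A finite piece is finitely generated in each degree, although it may be unbounded. The complex $P$ is the directed union of its finite pieces. A piece of rank at most $\lambda$, with $\lambda$ infinite, contains at most $\lambda$ finite pieces.

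**Step 1: I-acyclicity is a pro-zero condition.** For a finite piece $K$, let $K^*$ be the dual complex of right modules, given by $K^*(q)=\operatorname{Hom}(K,\mathcal C(q,-))$. Then $I\otimes_{\mathcal C}K=\operatorname{Hom}(K^*,I)$. For injective $I$ it follows that
$$H_i(I\otimes_{\mathcal C}P)=\varinjlim_K\operatorname{Hom}(H^i(K^*),I).$$
Therefore $P$ is I-acyclic if and only if:

> $(*)$ For each finite piece $K$ and each $i$, there is a finite piece $K'\supseteq K$ such that $H^i(K'^*)\to H^i(K^*)$ is zero.

Indeed, $(*)$ makes the colimit vanish. Conversely, choose an embedding $H^i(K^*)\hookrightarrow I$ with $I$ injective. If it vanishes in the colimit, then some composite $H^i(K'^*)\to H^i(K^*)\hookrightarrow I$ is zero. This gives $(*)$.

**Step 2: (i) holds in countable rank.** Choose a cofinal chain of finite pieces $K^{(1)}\subseteq K^{(2)}\subseteq\cdots$. Then $\operatorname{Hom}(P,F)$ is the limit of the tower of complexes $D_n=\operatorname{Hom}(K^{(n)},F)$, whose transition maps are surjective.

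For a finite piece $K$ we have $\operatorname{Hom}(K,F)=K^*\otimes_{\mathcal C}F$. Flatness of $F$ gives
$$H^i\operatorname{Hom}(K,F)=H^i(K^*)\otimes_{\mathcal C}F.$$
By $(*)$, each tower $(H^iD_n)_n$ is pro-zero: every term receives the zero map from some later term. So its $\varprojlim$ and $\varprojlim^1$ vanish. The Milnor sequence [W, §3.5]
$$0\to{\varprojlim}^1H^{i-1}D_n\to H^i\operatorname{Hom}(P,F)\to\varprojlim H^iD_n\to0$$
shows that $\operatorname{Hom}(P,F)$ is acyclic.

**Step 3: small pieces exist.** Let $P\ne0$ be I-acyclic, and start with a nonzero finite piece. For every finite piece $K$ of the current piece and every $i$, adjoin a piece $K'$ as in $(*)$. Repeat this $\omega$ times. The union has countable rank. It satisfies $(*)$, because each of its finite pieces lies in some stage. Thus $P$ has a nonzero I-acyclic piece of countable rank.

If $P$ is a test complex, then at each stage also adjoin, for every cycle of the current piece, a finite piece in which that cycle is a boundary. A piece of rank at most $\kappa$ has at most $\kappa$ elements. So this time the union is a nonzero test complex of rank at most $\kappa$.

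**Step 4: small pieces suffice.** Let $\mathcal T$ be either the class of I-acyclic free complexes or the class of test complexes. Let $Y$ be a module such that every nonzero member of $\mathcal T$ has a nonzero piece $V\in\mathcal T$ with $\operatorname{Hom}(V,Y)$ acyclic. We claim that $\operatorname{Hom}(P,Y)$ is acyclic for all $P\in\mathcal T$. By Steps 2 and 3, this proves both (i) and (ii).

The class $\mathcal T$ is closed under unions of chains of pieces. It also has the two-out-of-three property for degreewise split exact sequences of free complexes.

Let $P\in\mathcal T$, and let $f\colon P_i\to Y$ satisfy $fd=0$. Consider pairs $(P',g)$, where $P'\in\mathcal T$ is a piece of $P$ and $g\colon P'_{i-1}\to Y$ satisfies $gd=f$ on $P'_i$. By Zorn's lemma, some pair is maximal under extension. Extend its map $g$ by zero on the remaining basis elements. Then $f-gd$ is a cocycle on $P/P'\in\mathcal T$.

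If $P'\ne P$, this cocycle restricts to a coboundary $hd$ on some nonzero piece $P''/P'\in\mathcal T$. The pair $(P'',g+h)$ then contradicts maximality. So $P'=P$ and $f=gd$. ∎

*Proof of Theorem 1(b).* We apply Lemma 3. The class $\mathcal E$ is thick because $\mathsf{PGF}(\mathcal C)^\perp$ is.

For a test complex $P$, each $P(q)$ is an acyclic complex of projective $k$-modules. Induction on projective dimension shows that $M\otimes_kP$ is acyclic whenever $\operatorname{pd}_kM<\infty$, in particular for $M=A$. Let $S$ consist of the modules $\operatorname{Cok}_i(A\otimes_kP)$, where $i\in\mathbb Z$ and $P$ runs over representatives of the test complexes of rank at most $\kappa$. By (1), (2) and Proposition 5(ii), we have $\mathcal E=S^\perp$.

Each $A\otimes_k\mathcal C(q,-)$ has projective dimension at most $\operatorname{pd}_kA$ over $\mathcal C$. Since Tor commutes with filtered colimits, every flat $\mathcal C_A$-module has finite flat dimension over $\mathcal C$. It therefore lies in $\mathcal E$, by Proposition 5(i) and the thickness of $\mathsf{PGF}(\mathcal C)^\perp$. ∎

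## 5. Proof of Theorem 2

Put $I^+=\operatorname{Hom}_{\mathbb Z}(I,\mathbb Q/\mathbb Z)$, so that $\operatorname{Hom}(P,I^+)=(I\otimes P)^+$. We treat three classes together.

| $\mathcal G$ | $\mathcal B$ | $\mathcal J$ |
|---|---|---|
| Gorenstein projective | projective | projective |
| PGF | projective | $I^+$, with $I$ an injective right module |
| Gorenstein flat | flat | $I^+$, with $I$ an injective right module |

In each row, $\mathcal G$ consists of the cokernels of acyclic complexes with terms in $\mathcal B$ that are $\operatorname{Hom}(-,\mathcal J)$-acyclic. The class $\mathcal G$ contains $\mathcal B$ and is closed under finite direct sums. We have $\operatorname{Ext}^{>0}(\mathcal B,\mathcal J)=0$, and hence $\operatorname{Ext}^{>0}(\mathcal G,\mathcal J)=0$. We use the same letters for $A$-modules, families and $Q_A$-modules.

Call an $A$-module $M$ *good* if there is an exact sequence
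$$0\to M\to B\to N\to0,\qquad B\in\mathcal B,\quad N\in\mathcal G,\quad\operatorname{Ext}^1(N,\mathcal B)=0.\tag{6}$$
A good module satisfies $\operatorname{Ext}^{>0}(M,\mathcal J)=0$.

**Lemma 6.** *Every $A$-module in $\mathcal G$ is good.*

The Gorenstein flat case is contained in [SS, Thm. 4.11]. The construction below follows an idea of Neeman [N].

*Proof.* The Gorenstein projective case follows from the definition, and the PGF case from Proposition 5(i). So let $M=\operatorname{Cok}_0F$, where $F$ is an acyclic, I-acyclic complex of flat modules.

Let $T$ be a finitely presented right module and $z\in T\otimes_AF_i$ a cycle. We construct a free complex $K$ and a chain map $u\colon K\to F$ such that $z$ lifts to a cycle of $T\otimes_AK$.

Write each $F_j$ as a filtered colimit of finitely generated free modules. Put $K_j=0$ for $j>i$. Choose a term $u_i\colon K_i\to F_i$ of the system for $F_i$ such that $z$ lifts to some $y\in T\otimes_AK_i$. For $j=i,i-1,\dots$, factor $du_j=u_{j-1}\partial_j$ through a term $K_{j-1}$ of the system for $F_{j-1}$. By going far enough in that system, we can arrange that $(1\otimes\partial_i)y=0$ if $j=i$, and that $\partial_j\partial_{j+1}=0$ if $j<i$, because these equations hold in the colimit. This gives $K$ and $u$, using only flatness of the terms of $F$.

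Take the cone of $\bigoplus K\to F$, where the sum runs over all $i$, all $z$, and all $T$ up to isomorphism. The cone is a complex of flat modules containing $F$ with free quotient, and every $z$ becomes a boundary in it. Iterate $\omega$ times and take the union. We obtain a degreewise split exact sequence
$$0\to F\to F'\to P\to0$$
with $P$ free and $T\otimes_AF'$ acyclic for all finitely presented $T$, hence for all $T$.

Thus $F'$ is acyclic and I-acyclic, and so is $P$. Also $\operatorname{Tor}_1(T,\operatorname{Cok}_0F')=H_1(T\otimes_AF')=0$, so $\operatorname{Cok}_0F'$ is flat. The exact sequence
$$0\to M\to\operatorname{Cok}_0F'\to\operatorname{Cok}_0P\to0$$
ends in a PGF module. By Proposition 5(i), it has the form (6). ∎

*Proof of Theorem 2.* The functor $R$ preserves $\mathcal J$, and every $Q_A$-module in $\mathcal J$ is a summand of $RJ$ for a family $J\in\mathcal J$. For projectives, this is Lemma 4. For the modules $I^+$, apply Lemma 4 to $Q^{\mathrm{op}}$ and $A^{\mathrm{op}}$: the injective right modules are the summands of the modules $LI$ with $I$ injective, and $(LI)^+=R(I^+)$.

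The adjunction $\operatorname{Hom}(P,RJ)=\operatorname{Hom}(UP,J)$ now shows, for any complex $P$ of $Q_A$-modules, that
$$P\text{ is }\operatorname{Hom}(-,\mathcal J)\text{-acyclic}\iff UP\text{ is }\operatorname{Hom}(-,\mathcal J)\text{-acyclic}.\tag{7}$$
Since $U$ is exact and preserves $\mathcal B$, it follows that $X\in\mathcal G$ implies $UX\in\mathcal G$.

For the converse we build a coresolution by coinduction, as in [CR]. Suppose that $UX$ is good, and choose $0\to UX\xrightarrow{f}B\to N\to0$ as in (6). Let $g\colon X\to RB$ be adjoint to $f$. Since $f$ factors through $Ug$, the map $g$ is a monomorphism. So we have an exact sequence
$$0\to X\xrightarrow{g}RB\to X'\to0,\qquad RB\in\mathcal B.$$

We claim that $UX'$ is good. The pushout $Z$ of $f$ and $Ug$ fits into exact sequences
$$0\to B\to Z\to UX'\to0,\qquad 0\to URB\to Z\to N\to0.$$
The first splits because $f$ factors through $Ug$. The second splits because $URB\in\mathcal B$. Hence $UX'\oplus B\cong URB\oplus N\in\mathcal G$.

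Lemma 6 gives a sequence $0\to UX'\oplus B\to B'\to N'\to0$ of the form (6). Since $\operatorname{Ext}^1(N',B)=0$, the projection onto $B$ extends to $B'$. So $B'/B$ is a summand of $B'$, and the sequence $0\to UX'\to B'/B\to N'\to0$ proves the claim.

Now let $UX\in\mathcal G$. By Lemma 6 it is good, so we can iterate this construction. Splice the resulting coresolution with a projective resolution of $X$. This gives an acyclic complex $P$ with terms in $\mathcal B$ and $\operatorname{Cok}_0P=X$.

Each cokernel of $UP$ is either good or a syzygy of $UX$, so $\operatorname{Ext}^{>0}(-,\mathcal J)$ vanishes on it. Thus $UP$ is $\operatorname{Hom}(-,\mathcal J)$-acyclic, and (7) gives $X\in\mathcal G$.

The Gorenstein injective case is the categorical dual of the Gorenstein projective case, with $L$ in place of $R$. Lemma 4 supplies the dual hypotheses. ∎
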